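\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On nonexistence and nonuniqueness of solutions in the Wheeler--Feynman two-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two like point charges moving on a line in Wheeler--Feynman electrodynamics, a system with state-dependent retarded and advanced arguments. We prove that positions and velocities prescribed at one instant are attained by no solution if the distance is small. For identical charges at rest at a distance close to the classical radius we find several solutions. At all sufficiently high energies, the incoming asymptotes do not determine the solution either.
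\end{abstract}

\textbf{AMS(MOS) subject classification:} 34K05, 34K43, 78A35

\textbf{keywords:} State-dependent delay, advanced argument, electrodynamic two-body problem, nonexistence, nonuniqueness.

\section{Introduction}

We consider the system
\begin{align}
\frac{d}{dt}\frac{\dot a(t)}{\sqrt{1-\dot a(t)^2}}
&=\frac{\kappa_a}{2}\sum_{\pm}\frac{1\mp\dot b(t^\pm)}{1\pm\dot b(t^\pm)}\,\frac1{(a(t)-b(t^\pm))^2},\label{ea}\\
\frac{d}{dt}\frac{\dot b(t)}{\sqrt{1-\dot b(t)^2}}
&=-\frac{\kappa_b}{2}\sum_{\pm}\frac{1\pm\dot a(\bar t^\pm)}{1\mp\dot a(\bar t^\pm)}\,\frac1{(a(\bar t^\pm)-b(t))^2}\label{eb}
\end{align}
for $t\in\R$, where the advanced and retarded times are defined by
\begin{equation}\label{times}
t^\pm=t\pm(a(t)-b(t^\pm)),\qquad \bar t^\pm=t\pm(a(\bar t^\pm)-b(t)).
\end{equation}
It describes two like point charges at positions $a(t)>b(t)$ on a line, each moving in the mean of the retarded and advanced fields of the other \cite{WF}. The equations are also named after Fokker, Schwarzschild and Tetrode. The speed of light is $1$, and $\kappa_a,\kappa_b>0$ are the product of the charges divided by the respective masses. For identical particles $\kappa_a=\kappa_b=:\kappa$ is the classical radius of the particle.

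It is an old problem to decide which data select a solution of \eqref{ea}--\eqref{times}. There are two natural candidates. The first is the \emph{Newtonian data}
\begin{equation}\label{newton}
a(0),\quad b(0),\quad \dot a(0),\quad \dot b(0).
\end{equation}
The second is the \emph{asymptotic data}. For identical particles in the center-of-mass frame these are the numbers $v\in(0,1)$ and $a_-,b_-\in\R$ in
\begin{equation}\label{asym}
\begin{aligned}
a(t)&=a_--vt-\sigma\log|t|+o(1),\\
b(t)&=b_-+vt+\sigma\log|t|+o(1),
\end{aligned}
\qquad t\to-\infty,\qquad \sigma:=\frac{\kappa(1-v^2)^{5/2}}{4v^2}.
\end{equation}
We refer to \cite{BDD} for the history of the conjectures that such data determine the motion.

Driver \cite{Dr} asked when the two-body problem has a unique solution. He treated identical particles with $b=-a$ and
\begin{equation}\label{rest}
a(0)=-b(0)=d/2,\qquad \dot a(0)=\dot b(0)=0,
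\end{equation}
and proved existence and uniqueness when $d/\kappa$ is large. See also Hoag and Driver \cite{HD}.

Bauer \cite{Ba} proved that all asymptotic data are attained. A second proof was given by Bauer, Deckert, D\"urr and Hinrichs \cite{BDDH}. Both proofs rest on compactness and leave uniqueness open.

Deckert and Hinrichs \cite{DH} proved that all Newtonian data are attained by a global solution if the advanced terms are omitted. For the full system they obtained solutions on a half-line, with a piece of one trajectory prescribed. Global solvability of \eqref{ea}--\eqref{times} for arbitrary data \eqref{newton} remained open.

Numerical work suggests that the situation changes at distances of order $\kappa$. In the computations of Andersen and von Baeyer \cite{AB} the distance $d$ in \eqref{rest} did not fall below about $0.91\kappa$. Klimenko, Nikitin and Urazmetov \cite{KNU} observed that solutions without mirror symmetry branch off at high incoming speeds. To our knowledge, neither nonexistence nor nonuniqueness has been proved for \eqref{ea}--\eqref{times}. We prove both.

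The difficulty is that the relevant solutions have no small parameter in a pointwise sense. As the energy grows, the forces concentrate into short bursts and the derivatives of the lag functions degenerate. Our treatment of the lag terms resembles an idea from the differentiability theory of state-dependent delay equations, introduced by Brokate and Colonius \cite{BC} and developed by Hartung \cite{Ha}: a term $G(\omega(s))$ with a state-dependent lag function $\omega$ is estimated only after integration, where the monotonicity of $\omega$ permits the substitution $\xi=\omega(s)$. In light-cone coordinates the system becomes an ordinary differential equation perturbed by terms of the form
\[
\omega'(s)\,G(\omega(s)).
\]
The Jacobian is already present, so the substitution gives an $L^1$-bound which does not deteriorate with the energy. The unperturbed equation is the integrable model of Rudd and Hill \cite{RH}, in which one charge feels only the retarded field and the other only the advanced field, and we use its first integrals. The nearly polygonal shape of the world lines at high energy, which guides our estimates, was known on a heuristic and numerical level \cite{Hi,KNU}.

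Section~\ref{sec_pre} contains the change of coordinates and the $L^1$-bound. In Section~\ref{sec_non} we show, for arbitrary masses and initial velocities, that no solution has the data \eqref{newton} if $a(0)-b(0)$ is small (Theorem~\ref{t1}).

In Section~\ref{sec_rel} we construct connected families of solutions of a relaxed problem, and in Section~\ref{sec_est} we estimate the distance of closest approach along them.

Section~\ref{sec_mult} contains the results for identical particles. By Theorem~\ref{t2}, Driver's problem \eqref{rest} has a solution for every $d\ge0.995\kappa$, at least two solutions for $0.995\kappa\le d\le\kappa$, and at least three for $d$ slightly larger than $\kappa$. By Theorem~\ref{t3}, for every $v$ close to $1$ at least three solutions satisfy \eqref{asym}, and two of them have no mirror symmetry.

\section{Notations and preliminaries}\label{sec_pre}

We call a pair $a,b\in C^1(\R)$ \emph{admissible} if $a>b$, $|\dot a|<1$, $|\dot b|<1$, $a$ is convex, $b$ is concave, and the equations \eqref{times} are solvable for every $t$. The last condition is automatic if the speeds are bounded away from $1$. A \emph{solution} is an admissible pair of $C^2$-functions satisfying \eqref{ea}--\eqref{eb} on $\R$. Convexity and concavity are no restriction here, since they follow from the signs in the equations. We denote the two summands in \eqref{ea} by $F^\pm(t)$, so that its right-hand side is $\frac{\kappa_a}2(F^-+F^+)$. We also put
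\[
m_a:=\frac1{2\kappa_a},\qquad m_b:=\frac1{2\kappa_b}.
\]

Let $(a,b)$ be admissible. By \eqref{times}, the strictly increasing functions $t-a(t)$ and $t-b(t)$ have the same range. One is concave and the other is convex, so this range is $\R$. The same holds for $t+a(t)$ and $t+b(t)$. Hence
\[
f(t-a(t)):=t+a(t),\qquad g(t+b(t)):=t-b(t)
\]
define increasing convex $C^1$-diffeomorphisms $f,g$ of $\R$. In the coordinates $\eta=t-x$, $\xi=t+x$ the two world lines are $\xi=f(\eta)$ and $\eta=g(\xi)$. We introduce
\begin{gather*}
p:=\sqrt{f'},\qquad q:=\sqrt{(g^{-1})'},\qquad \ell:=f-g^{-1},\qquad w:=\frac{p^2q^2}{\ell^2},\\
\tilde p:=\sqrt{g'},\qquad \tilde q:=\sqrt{(f^{-1})'},\qquad \tilde\ell:=g-f^{-1},\\
\alpha:=f'\cdot\Bigl(\frac{\tilde p^2}{\tilde\ell^2}\circ f\Bigr),\qquad
\beta:=(g^{-1})'\cdot\Bigl(\frac{\tilde q^2}{\tilde\ell^2}\circ g^{-1}\Bigr).
\end{gather*}
The condition $a>b$ means that $\ell,\tilde\ell>0$. The function $p$ is nondecreasing, $q$ is nonincreasing, and
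\begin{equation}\label{ell}
\ell'=p^2-q^2.
\end{equation}

\begin{lemma}\label{l_null}
Let $(a,b)$ be admissible and $\eta=t-a(t)$. Then
\begin{equation}\label{conv}
F^-(t)=\frac{4w(\eta)}{p(\eta)^2},\qquad F^+(t)=\frac{4\alpha(\eta)}{p(\eta)^2},\qquad
\frac{d}{dt}\frac{\dot a(t)}{\sqrt{1-\dot a(t)^2}}=\frac{p'(\eta)}{p(\eta)^2},
\end{equation}
the last identity wherever $\ddot a$ exists. Equations \eqref{ea} and \eqref{eb} are equivalent, respectively, to
\begin{equation}\label{null}
m_ap'=w+\alpha,\qquad -m_bq'=w+\beta.
\end{equation}
\end{lemma}

\begin{proof}
The event $(t^-,b(t^-))$ has the same coordinate $\eta$ as $(t,a(t))$. So $2(a(t)-b(t^-))=\ell(\eta)$, and the velocity factor in $F^-$ is $q(\eta)^2$. The event $(t^+,b(t^+))$ has the same coordinate $\xi=f(\eta)$ as $(t,a(t))$. So $2(a(t)-b(t^+))=\tilde\ell(\xi)$, and the velocity factor in $F^+$ is $\tilde p(\xi)^2$. The third identity follows from $\dot a/\sqrt{1-\dot a^2}=(p-1/p)/2$ and $dt/d\eta=(1+p^2)/2$.

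In the same way, at $\eta=t-b(t)$ the left-hand side of \eqref{eb} is $q'/q^2$, and the advanced and retarded summands are $4w/q^2$ and $4\beta/q^2$.
\end{proof}

Besides translations of the $(t,x)$-plane, the following maps take solutions to solutions.
\begin{itemize}
\item The \emph{dilation} $(\rho a(\cdot/\rho),\rho b(\cdot/\rho))$, $\rho>0$, multiplies $\kappa_a$ and $\kappa_b$ by $\rho$.
\item The \emph{mirror image} $(-b,-a)$ exchanges $\kappa_a$ with $\kappa_b$ and $f$ with $g$.
\item The \emph{point reflection} $(-b(-\cdot),-a(-\cdot))$ exchanges $\kappa_a$ with $\kappa_b$ and replaces $(p,q,\ell)(\eta)$ by $(q,p,\ell)(-\eta)$.
\item The \emph{boost} with factor $k>0$ replaces $f$ and $g$ by $kf(k\,\cdot)$ and $k^{-1}g(k^{-1}\cdot)$.
\end{itemize}

All deviating arguments in \eqref{null} are contained in $\alpha$ and $\beta$, with the monotone lag functions $f$ and $g^{-1}$. Substitution along the lag gives the following bound.

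\begin{lemma}\label{l_sub}
Let $(a,b)$ be admissible and $a(0)=-b(0)=h$. Then
\[
\int_{-h}^h\alpha(\eta)\,d\eta\le\frac1{\tilde\ell(h)-2h}.
\]
\end{lemma}

\begin{proof}
We have $f(-h)=g(-h)=h$, so $\tilde\ell(h)-2h=g(h)-h>0$. Since $f^{-1}\le h$ on $[h,f(h)]$, the substitution $\xi=f(\eta)$ gives
\[
\int_{-h}^h\alpha=\int_h^{f(h)}\frac{g'(\xi)\,d\xi}{(g(\xi)-f^{-1}(\xi))^2}
\le\int_h^{f(h)}\frac{g'(\xi)\,d\xi}{(g(\xi)-h)^2}\le\frac1{g(h)-h}.\qedhere
\]
\end{proof}

We also need the Leray--Schauder continuation principle, in the following form, and an intermediate value property.

\begin{lemma}[see \cite{Br,LS}]\label{l_br}
Let $K$ be a nonempty compact convex subset of a Banach space, and let $\Phi:[s_1,s_2]\times K\to K$ be continuous. Then the set $\{(s,x):\Phi(s,x)=x\}$ has a connected subset which meets both $\{s_1\}\times K$ and $\{s_2\}\times K$.
\end{lemma}

\begin{lemma}\label{l_ivt}
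Let $\phi,\psi$ be continuous real functions on a connected space, and let $s_1<s_2$ be values of $\phi$. Suppose $\psi>0$ on $\{\phi=s_1\}$ and $\psi<0$ on $\{\phi=s_2\}$, or vice versa. Then $\psi$ has a zero at which $s_1<\phi<s_2$.
\end{lemma}

\begin{proof}
Consider the first case. The nonempty closed sets
\[
\{\phi\le s_1\}\cup\{s_1\le\phi\le s_2,\ \psi\ge0\}\quad\mbox{and}\quad
\{\phi\ge s_2\}\cup\{s_1\le\phi\le s_2,\ \psi\le0\}
\]
cover the space, so they have a common point. This point has the required properties.
\end{proof}

\section{Nonexistence at small distances}\label{sec_non}

In this section $\kappa_a,\kappa_b>0$ are arbitrary and $v\in[0,1)$ is fixed. We assume
\begin{itemize}
\item[(H)] $(a,b)$ is a solution with $a(0)=-b(0)=h$, $|\dot a(0)|\le v$ and $|\dot b(0)|\le v$.
\end{itemize}
Put $d:=2h$, $J:=[-h,h]$ and $\Lambda:=\sqrt{(1+v)/(1-v)}$. Then $p(-h)$ and $q(h)$ lie in $[1/\Lambda,\Lambda]$, and
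\begin{equation}\label{ellJ}
\ell(\eta)=d+\int_{-h}^\eta p^2+\int_\eta^hq^2,\qquad \eta\in J.
\end{equation}
We write \eqref{null} as
\begin{equation}\label{recip}
-\Bigl(\frac{m_a}p\Bigr)'=\frac{q^2}{\ell^2}+\frac{\alpha}{p^2},\qquad
\Bigl(\frac{m_b}q\Bigr)'=\frac{p^2}{\ell^2}+\frac{\beta}{q^2}.
\end{equation}

\begin{lemma}\label{l_low}
Assume (H), and let $C_1:=(m_a+m_b)\Lambda(2+\Lambda^2)$. Then $\ell\ge1/C_1$ and $\tilde\ell\ge1/C_1$ on $J$.
\end{lemma}

\begin{proof}
Let $C_0:=(m_a+m_b)\Lambda$ and $L:=\max_J\ell$. Integration of \eqref{recip} gives $\int_J(p^2+q^2)/\ell^2\le C_0$. Since $d\le\Lambda^2\int_Jp^2$, relation \eqref{ellJ} implies
\[
L\le(1+\Lambda^2)\int_J(p^2+q^2)\le(1+\Lambda^2)C_0L^2 .
\]
Thus $1/L\le(1+\Lambda^2)C_0$. By \eqref{ell}, the oscillation of $1/\ell$ on $J$ is at most $C_0$, so $1/\ell\le C_1$. The mirror image gives the bound for $\tilde\ell$.
\end{proof}

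This bounds the distance measured along light rays. The main result of the section bounds the distance at equal times.

\begin{theorem}\label{t1}
For all $\kappa_a,\kappa_b>0$ and $v\in[0,1)$ there exists $d_0>0$ such that no solution of \eqref{ea}--\eqref{times} satisfies
\[
a(0)-b(0)<d_0,\qquad |\dot a(0)|\le v,\qquad |\dot b(0)|\le v.
\]
\end{theorem}

\begin{proof}
After a translation we may assume (H). We derive a contradiction when $d$ is smaller than a constant depending only on $m_a$, $m_b$ and $\Lambda$. Suppose $d\le1/(2C_1)$. Lemmas~\ref{l_sub} and \ref{l_low} give $\int_J\alpha\le2C_1$.

Let $\ell_*=\ell(\eta_*)$ be the minimum of $\ell$ on $J$. Since $d\le\ell_*/2$, one of the two integrals in \eqref{ellJ} at $\eta=\eta_*$ is at least $\ell_*/4$. The point reflection exchanges them, so we may assume
\begin{equation}\label{quarter}
\frac{\ell_*}4\le\int_{-h}^{\eta_*}p^2\le\ell_* .
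\end{equation}
Then $\eta_*>-h$, so $\ell'(\eta_*)\le0$. With $p_*:=p(\eta_*)$ we obtain
\begin{equation}\label{pstar}
q(\eta_*)\ge p_*\ge\Bigl(\frac{\ell_*}{4d}\Bigr)^{1/2}\ge\frac1{2\sqrt{C_1d}} .
\end{equation}

First we bound $\ell_*$ from above. By \eqref{ell} and \eqref{quarter},
\[
\int_{-h}^{\eta_*}\frac{q^2}{\ell^2}=\int_{-h}^{\eta_*}\Bigl(\frac1\ell\Bigr)'+\int_{-h}^{\eta_*}\frac{p^2}{\ell^2}\le\frac2{\ell_*}.
\]
Let $K:=\max\{\Lambda,8C_1/m_a\}$. For small $d$ we have $p_*\ge2K$ by \eqref{pstar}. We integrate the first equation of \eqref{recip} from the point where $p=K$ to $\eta_*$ and get
\[
\frac{m_a}{2K}\le\frac2{\ell_*}+\frac{2C_1}{K^2}\le\frac2{\ell_*}+\frac{m_a}{4K}.
\]
Hence $\ell_*\le8K/m_a$.

By \eqref{ell} and \eqref{recip}, the function $m_a/p+1/\ell$ is decreasing. On $[-h,\eta_*]$ it is therefore at least $1/\ell_*$, that is, $p\le\ell_*(m_a+p/\ell)$. The second equation of \eqref{recip} gives $\int_{-h}^{\eta_*}p^2/\ell^2\le m_b/q(\eta_*)$. So \eqref{quarter} and \eqref{pstar} imply
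\[
\frac{\ell_*}4\le2\ell_*^2\Bigl(m_a^2d+2m_b\sqrt{C_1d}\Bigr).
\]
Since $\ell_*\le8K/m_a$, this is false for small $d$.
\end{proof}

\section{A relaxed problem}\label{sec_rel}

From now on the particles are identical. We look for solutions which are invariant under the point reflection. We normalize the distance at $t=0$ to $2$ and treat the coupling constant as unknown. To gain a free parameter, we allow different coupling constants for $t>0$ and $t<0$.

\begin{definition}\label{d_rel}
A relaxed solution is a triple $(a,m,\tilde m)$, where $m,\tilde m>0$ and $a\in C^1(\R)$ is convex with $a(0)=1$, $\dot a(0)=0$ and $\sup|\dot a|<1$, such that
\begin{equation}\label{relaxed}
\frac{d}{dt}\frac{\dot a}{\sqrt{1-\dot a^2}}=
\begin{cases}
(F^-+\theta F^+)/(4m),& t>0,\\[1mm]
(\tilde\theta F^-+F^+)/(4\tilde m),& t<0.
\end{cases}
\end{equation}
Here $b(t):=-a(-t)$, $\theta:=\min\{1,m/\tilde m\}$ and $\tilde\theta:=\min\{1,\tilde m/m\}$. A relaxed solution is called symmetric if $a$ is even and $m=\tilde m$.
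\end{definition}

If $m=\tilde m$, then $a\in C^2(\R)$ and $(a,b)$ is a solution with $\kappa=1/(2m)$. Indeed, \eqref{relaxed} is then \eqref{ea}, and \eqref{eb} follows by the point reflection. For any given $\kappa$, a dilation turns it into a solution satisfying \eqref{rest} with
\begin{equation}\label{d4m}
d=4m\,\kappa .
\end{equation}
The mirror image $(a(-\cdot),\tilde m,m)$ of a relaxed solution is again a relaxed solution. A tilde always denotes the corresponding quantity for the mirror image, so every statement below has a counterpart with the tildes exchanged.

For a relaxed solution $g^{-1}(\eta)=-f(-\eta)$. Thus $q(\eta)=p(-\eta)$, and $\ell$ and $w$ are even. Also $f(-1)=1$ and $p(-1)=1$. By \eqref{conv},
\begin{equation}\label{half}
mp'=w+\theta\alpha\qquad\mbox{on }[-1,\infty).
\end{equation}
With $\alpha_\pm(\eta):=\theta\alpha(\pm\eta)\ge0$ we obtain on $[0,1]$ the boundary value problem
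\begin{gather}
mp'=w+\alpha_+,\qquad -mq'=w+\alpha_-,\qquad \ell'=p^2-q^2,\label{cs}\\
p(0)=q(0),\qquad q(1)=1,\qquad \ell(0)=2f(0)=2+2\int_0^1q^2.\label{bc}
\end{gather}
We use the notations
\begin{gather*}
P:=p(1),\qquad E:=\lim_{\eta\to\infty}p(\eta),\qquad S:=\int_0^1(p^2+q^2)=\ell(1)-2,\\
\eps_\pm:=\frac1m\int_0^1\alpha_\pm,\qquad \eps:=\eps_++\eps_- .
\end{gather*}
Note that $P>1$ and $S\ge2$, and that on $[0,1]$
\begin{equation}\label{order}
1\le q\le p\le P,\qquad 4\le\ell(0)\le\ell\le\ell(1)\le4P^2 .
\end{equation}
With $\Pi(E):=(E-1/E)/2$, the function $\dot a/\sqrt{1-\dot a^2}$ tends to $\Pi(E)$ as $t\to\infty$ and to $-\Pi(\tilde E)$ as $t\to-\infty$.

\begin{lemma}\label{l_basic}
Every relaxed solution satisfies
\begin{align}
\eps&\le\frac1{\max\{m,\tilde m\}\,\tilde S},\label{epsb}\\
m&\ge\frac1{8P^4(P-1)},\label{mb}\\
P&\le E\le8P^5.\label{Eb}
\end{align}
\end{lemma}

\begin{proof}
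We have $\eps=(\theta/m)\int_{-1}^1\alpha$ and $\theta/m=1/\max\{m,\tilde m\}$. So Lemma~\ref{l_sub} with $h=1$ gives \eqref{epsb}. By \eqref{cs}--\eqref{order}, $m(P-1)\ge2\int_0^1w\ge2/(4P^2)^2$, which is \eqref{mb}.

Clearly $P\le E$. Let $A:=\{\eta\ge1:p(\eta)\ge2\}$. On $A$ we have $q\le1$, so $w\le p^2/\ell^2\le\frac43\ell'/\ell^2$. Since $\ell\ge4$, it follows that $\int_Aw\le\frac13$. On $f(A)$ we have $\tilde q\le\frac12$ and $\tilde p\ge1$, so $\tilde p^2\le\frac43\tilde\ell'$. Hence $\int_A\alpha=\int_{f(A)}\tilde p^2/\tilde\ell^2\le\frac13$. Now \eqref{half} and \eqref{mb} give $E\le\max\{2,P\}+2/(3m)\le8P^5$.
\end{proof}

\begin{lemma}\label{l_cont}
Let $1<E_1<E_2$, and let $\varphi:[E_1,E_2]\to(1,\infty)$ be continuous. There is a connected family of relaxed solutions on which $E$, $P$, $m$ and $\tilde m$ are continuous, $E$ has range $[E_1,E_2]$, and $\tilde E=\varphi(E)$. If $\varphi(E)\equiv E$, the family can be chosen to consist of symmetric relaxed solutions.
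\end{lemma}

\begin{proof}
Let $[\underline E,\overline E]\subset(1,\infty)$ contain $[E_1,E_2]$ and the range of $\varphi$. Put
\[
V(y):=\frac{y}{\sqrt{1+y^2}},\qquad \underline v:=V\bigl(\Pi(\underline E)/2\bigr),\qquad \overline v:=V\bigl(\Pi(\overline E)\bigr).
\]
For $L,T\ge1$ let $\mathcal K$ be the set of convex $a\in C^1(\R)$ such that
\[
a(0)=1,\quad \dot a(0)=0,\quad |\dot a|\le\overline v,\quad \operatorname{Lip}(\dot a)\le L,\quad \pm\dot a(\pm T)\ge\underline v .
\]
This set is convex and contains even functions. By the Arzel\`a--Ascoli theorem it is compact in the Banach space of $C^1$-functions with finite norm $|a(0)|+\sup_t|\dot a(t)|/(1+|t|)$.

For $a\in\mathcal K$ let $b(t):=-a(-t)$ and $D:=a-b$. The function $D$ is even and convex, $2\le D(t)\le2+2|t|$, and $\dot D(T)\ge2\underline v$. From \eqref{times} we get $D(t)/2\le|t^\pm-t|\le D(t)/(1-\overline v)$. Therefore
\begin{equation}\label{FD}
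C^{-1}D^{-2}\le F^\pm\le CD^{-2},
\end{equation}
where $C\ge1$ depends only on $\overline v$.

Let $E\in[E_1,E_2]$ and $(a,\theta,\tilde\theta)\in\mathcal K\times[0,1]^2$. Put $F:=F^-+\theta F^+$ for $t\ge0$ and $F:=\tilde\theta F^-+F^+$ for $t<0$, and define
\[
m:=\frac1{4\Pi(E)}\int_0^\infty F,\qquad \tilde m:=\frac1{4\Pi(\varphi(E))}\int_{-\infty}^0F .
\]
Let $\hat a$ be the function with $\hat a(0)=1$ whose derivative is $V\bigl(\frac1{4m}\int_0^tF\bigr)$ for $t\ge0$ and $V\bigl(\frac1{4\tilde m}\int_0^tF\bigr)$ for $t\le0$. Set
\[
\Phi(E,a,\theta,\tilde\theta):=\bigl(\hat a,\ \min\{1,m/\tilde m\},\ \min\{1,\tilde m/m\}\bigr).
\]

We check that $\hat a\in\mathcal K$ if $L:=\max\{1,2C^2\Pi(\overline E)\}$ and $T:=2C^2/\underline v$. It is convex, and its derivative is bounded by $\overline v$. By \eqref{FD}, $F\le C/2$ and the integral of $F$ over each half-line is at least $1/(4C)$. This gives the Lipschitz bound. The convex function $D$ lies below its chord on $[0,T]$ and above its tangent at $T$, so
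\[
\int_0^TD^{-2}\ge\frac{T}{2D(T)},\qquad \int_T^\infty D^{-2}\le\frac1{2\underline vD(T)} .
\]
Thus $\int_T^\infty F\le\int_0^TF$, and the derivative of $\hat a$ at $T$ is at least $V(\Pi(E)/2)\ge\underline v$. The same argument applies at $-T$.

The times $t^\pm$, and hence $F^\pm(t)$, depend continuously on $a\in\mathcal K$ for every fixed $t$. By \eqref{FD} and $\dot D(T)\ge2\underline v$, the functions $F^\pm$ have an integrable majorant independent of $a$. By dominated convergence, $m$, $\tilde m$ and $\Phi$ are continuous. So is $P$, which is a continuous function of $\dot a(t_1)$, where $t_1-a(t_1)=1$.

A fixed point of $\Phi(E,\cdot)$ is a relaxed solution with the given $E$ and with $\tilde E=\varphi(E)$. Lemma~\ref{l_br} now gives the family. If $\varphi(E)\equiv E$, the compact convex subset where $a$ is even and $\theta=\tilde\theta=1$ is invariant, because $F$ is even there. In this case we apply Lemma~\ref{l_br} to that subset.
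\end{proof}

\section{Estimates of the distance of closest approach}\label{sec_est}

In view of \eqref{d4m}, we estimate $4m$ in terms of $P$ and $\eps$. Only \eqref{cs}--\eqref{bc} are used, so the terms with deviating arguments enter only through their sign and their $L^1$-norm. All functions in this section are considered on $[0,1]$, and $\|\cdot\|$ is the norm of $L^2(0,1)$. We put
\begin{gather*}
u:=\frac1{m\ell},\qquad Q:=\frac1p+\frac1q+u,\qquad s(\eta):=1+\frac1m\int_\eta^1w,\\
\lambda:=m\ell(0)=\frac1{u(0)},\qquad I:=m\int_0^1(q^2-1).
\end{gather*}
For $\eps=0$ the functions $p+q$ and $Q$ are the first integrals of the model in \cite{RH}. The last condition in \eqref{bc} reads
\begin{equation}\label{main}
\lambda=2m+2m\|q\|^2=4m+2I .
\end{equation}

\begin{lemma}\label{l_id}
Every relaxed solution has the following properties.
\begin{itemize}
\item[(i)] $|p+q-P-1|\le\eps$. In particular, $S\ge(P+1-\eps)^2/2$ if $\eps\le P+1$.
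\item[(ii)] $-\eps_-\le Q-Q(1)\le\eps_+$, where $Q(1)=1+1/P+u(1)$.
\item[(iii)] $1/\lambda\le1/q+u\le1+u(1)\le5$.
\item[(iv)] $m\|uq\|^2\le1/p(0)-1/P$.
\item[(v)] $1/(1+\eps)\le1/\lambda+2/p(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{cs} we compute
\[
m(p+q)'=\alpha_+-\alpha_-,\qquad mQ'=\frac{\alpha_-}{q^2}-\frac{\alpha_+}{p^2},\qquad
m\Bigl(\frac1q+u\Bigr)'=\frac{q^2}{\ell^2}+\frac{\alpha_-}{q^2}\ge0 .
\]
This proves (i), (ii) and the first two inequalities of (iii). Since $m(1/q)'\ge p^2/\ell^2$ and $S\ge\ell(1)/2$, we have
\[
m\ge\int_0^1\frac{p^2}{\ell^2}\ge\frac{S}{2\ell(1)^2}\ge\frac1{4\ell(1)} .
\]
So $u(1)\le4$, which completes (iii). Part (iv) follows from $-(1/p)'\ge mu^2q^2$. Finally, $q\le s+\eps$ implies
\[
\Bigl(\frac1{s+\eps}\Bigr)'=\frac{w}{m(s+\eps)^2}\le\frac{p^2}{m\ell^2}=-u'+mu^2q^2 .
\]
We integrate this and use (iv) and $s(0)+\eps\ge p(0)$ to get (v).
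\end{proof}

The next two lemmas concern high energies. We omit the index of the sequences.

\begin{lemma}\label{l_high}
Let $k\ge1$, and consider a sequence of relaxed solutions with $P\to\infty$ and $\limsup\eps\le k-1$. Then
\[
\frac{2k}{1+k^2}\le\liminf4m\le\limsup4m\le\limsup\lambda\le k .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l_id}(i), $p(0)\to\infty$ and $S\to\infty$. The upper bounds follow from \eqref{main} and Lemma~\ref{l_id}(v).

For the lower bound we may pass to a subsequence on which $m\to\bar m$ and $\lambda\to\bar\lambda\in[1/5,k]$. Lemma~\ref{l_id}(iii) gives $q\le\lambda(1+uq)$. So \eqref{main} and Lemma~\ref{l_id}(iv) imply
\[
\frac\lambda2=m+m\|q\|^2\le m+\lambda^2\bigl(\sqrt m+p(0)^{-1/2}\bigr)^2 .
\]
Hence $4\bar m\ge2\bar\lambda/(1+\bar\lambda^2)>0$. It follows that $u(1)\le1/(mS)\to0$, and then $\bar\lambda\ge1$ by Lemma~\ref{l_id}(iii). The function $2x/(1+x^2)$ decreases on $[1,k]$, which proves the claim.
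\end{proof}

\begin{lemma}\label{l_above}
Consider a sequence of relaxed solutions with $P\to\infty$ and $\eps=O(P^{-2})$. Then $\liminf P(4m-1)\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l_high}, $4m\to1$. Lemma~\ref{l_id}(i) gives $u(1)=O(P^{-2})$ and $1/p(0)=2/P+O(P^{-2})$. Since $1/\lambda=Q(0)-2/p(0)$, Lemma~\ref{l_id}(ii) implies
\[
\lambda=1+3/P+O(P^{-2}).
\]
By \eqref{main} it remains to show that $I\le(1+o(1))/P$.

On the set where $q\ge P^{1/3}$, Lemma~\ref{l_id}(iii) gives $u\ge1/\lambda-P^{-1/3}=1-o(1)$. By Lemma~\ref{l_id}(iv), this set contributes at most $(1+o(1))/P$ to $I$.

For the remaining set we use parts (ii) and (i) of Lemma~\ref{l_id}, together with $p\ge q$:
\[
1-\frac1q\le u+\eps+\frac{P-p}{pP}\le u+2\eps+\frac1P\Bigl(1-\frac1q\Bigr).
\]
For $P\ge2$ this gives $1-q^{-2}\le4u+8\eps$, that is,
\[
m(q^2-1)\le\frac{4q^2}{\ell}+8\eps mq^2 .
\]
The integral of the last term is at most $4\eps\lambda=O(P^{-2})$. Where $q<P^{1/3}$, we have $\ell'=p^2-q^2\ge P^2/2$ for large $P$, so $q^2\le2P^{-4/3}\ell'$. By \eqref{order}, the integral of $q^2/\ell$ over this set is at most $2P^{-4/3}\log P^2=o(1/P)$.
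\end{proof}

Thus $4m$ approaches $1$ from above at high energy, while by \eqref{mb} it is large at low energy. The next lemma shows that it drops below $1$ in between.

\begin{lemma}\label{l_dip}
If a relaxed solution satisfies $P=13$ and $\tilde S\ge S$, then $4m<0.995$.
\end{lemma}

\begin{proof}
Suppose $4m\ge0.995$, and let $\nu:=1/(mS)$. By \eqref{epsb} and $u(1)=1/(m(S+2))$ we have
\[
\eps\le\nu,\qquad \nu-2\nu/S\le u(1)\le\nu .
\]
We show that $\lambda<1.265$ and $I>0.135$, which contradicts \eqref{main}.

(i) \emph{The bound on $\lambda$.} From $S\ge2$ we get $\nu<2.02$. Lemma~\ref{l_id}(i) then gives $S\ge71$, and so $\nu<0.06$. By \eqref{cs}, $2p(0)=14-\eps_++\eps_-$, whence $2/p(0)\le2/7+\eps_+$. Lemma~\ref{l_id}(ii) yields
\begin{equation}\label{lam}
\frac1\lambda=Q(0)-\frac2{p(0)}\ge1+\frac1{13}+u(1)-\frac27-\eps\ge\frac{72}{91}-\frac{2\nu}S .
\end{equation}
With $\nu<0.06$ and $S\ge71$ this gives $\lambda<1.27$. By \eqref{main},
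\[
\|q\|^2=\frac{\lambda}{2m}-1<\frac{1.27}{0.4975}-1<1.25^2 .
\]
Since $p+q\ge13.94$, it follows that $\|p\|\ge12.69$. Therefore $S\ge12.69^2+1>162$ and $\nu<1/40$. Using \eqref{lam} again, we find $1/\lambda>0.7909$, so $\lambda<1.265$.

(ii) \emph{The bound on $I$.} The function $s$ is strictly decreasing with $s(1)=1$, and we take it as the independent variable. Integrating \eqref{cs} from $\eta$ to $1$, we get
\[
q\ge s,\qquad p\le14-s,\qquad s(0)+\eps_-=q(0)=p(0)=14-s(0)-\eps_+ .
\]
In particular, $s(0)=7-\eps/2>6.975$. Moreover,
\begin{equation}\label{duds}
\frac{du}{ds}=\frac1{q^2}-\frac1{p^2}\le\frac1{s^2}-\frac1{(14-s)^2}.
\end{equation}
Let
\[
r_1:=0.975,\qquad r_2:=13.025,\qquad \Delta:=r_2-r_1=12.05,\qquad R:=\frac{14}{r_1r_2}.
\]
Then $R>1.102>1+\frac1{13}+\frac1{40}$. Since $u<1/40$ at $s=1$, integration of \eqref{duds} gives
\[
0<u\le R-\frac1s-\frac1{14-s}=\frac{R\,(s-r_1)(r_2-s)}{s(14-s)} .
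\]
Therefore
\[
I=\int_1^{s(0)}\frac{1-q^{-2}}{u^2p^2}\,ds
\ge\int_1^{6.975}\frac{(s^2-1)\,ds}{R^2(s-r_1)^2(r_2-s)^2}
=\frac{\Psi(6.975)-\Psi(1)}{R^2\Delta^2},
\]
where, as differentiation shows,
\[
\Psi(s):=\frac{1-r_1^2}{s-r_1}+\frac{r_2^2-1}{r_2-s}+\frac{2(r_1r_2-1)}{\Delta}\log\frac{s-r_1}{r_2-s}.
\]
The two rational terms of $\Psi$ contribute
\[
\frac{0.049375}{6}-1.975+\frac{168.650625}{6.05}-14.025>11.88 .
\]
The logarithmic term contributes
\[
\frac{23.39875}{12.05}\,\log\frac{6\cdot12.025}{6.05\cdot0.025}>1.94\log477>1.94\cdot6.167>11.96 .
\]
Finally, $R^2\Delta^2=(168.7/12.699375)^2<176.5$. Hence $I>23.84/176.5>0.135$.
\end{proof}

\section{Nonuniqueness for Newtonian and asymptotic data}\label{sec_mult}

We begin with Driver's problem.

\begin{theorem}\label{t2}
Let $\kappa_a=\kappa_b=\kappa$. Let $n(d)$ be the number of solutions of \eqref{ea}--\eqref{times} which satisfy \eqref{rest} and for which $a$ is even and $b=-a$. There is an absolute constant $\delta>0$ such that
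\begin{itemize}
\item[(i)] $n(d)\ge1$ for $d\ge0.995\kappa$;
\item[(ii)] $n(d)\ge2$ for $0.995\kappa\le d\le\kappa$;
\item[(iii)] $n(d)\ge3$ for $\kappa<d<(1+\delta)\kappa$.
\end{itemize}
Moreover, along any sequence of such solutions whose incoming speeds $v<1$ tend to $1$, the distance $d$ tends to $\kappa$ from above.
\end{theorem}

\begin{proof}
Consider a sequence of symmetric relaxed solutions with $E\to\infty$. By \eqref{Eb} this is equivalent to $P\to\infty$. Theorem~\ref{t1}, applied with $\kappa=1$ and $v=0$, and \eqref{d4m} show that $m$ is bounded away from $0$. Since $\tilde S=S\ge2$, relation \eqref{epsb} shows that $\eps$ is bounded. Then Lemma~\ref{l_id}(i) gives $1/S=O(P^{-2})$, and \eqref{epsb} gives $\eps=O(P^{-2})$. By Lemmas~\ref{l_high} and \ref{l_above},
\begin{equation}\label{limit}
4m\to1,\qquad \liminf P(4m-1)\ge1 .
\end{equation}
This proves the last statement. It also shows that there is $P_*>13$ such that every symmetric relaxed solution with $P=P_*$ satisfies $4m\ge1+\delta$, where $\delta:=1/(2P_*)$.

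Let $d\ge0.995\kappa$, and put $\psi:=4m-d/\kappa$. On symmetric relaxed solutions we have the following signs.
\begin{itemize}
\item By \eqref{mb}, $\psi>0$ when $P=P_1$, if $P_1\in(1,13)$ is close enough to $1$.
\item By Lemma~\ref{l_dip}, $\psi<0$ when $P=13$.
\item If $d<(1+\delta)\kappa$, then $\psi>0$ when $P=P_*$.
\item If $d>\kappa$, then by \eqref{limit} $\psi<0$ when $P=P_2$, provided $P_2>P_*$ is large enough.
\end{itemize}
By Lemma~\ref{l_cont} and \eqref{Eb}, there is a connected family of symmetric relaxed solutions on which $P$ takes all these values. Lemma~\ref{l_ivt} gives a zero of $\psi$ with $P\in(P_1,13)$. If $d<(1+\delta)\kappa$, it gives a second zero with $P\in(13,P_*)$. If in addition $d>\kappa$, it gives a third with $P\in(P_*,P_2)$. These are different solutions with the same value of $m$. The dilation with factor $d/2$ turns them into different solutions with coupling constant $\kappa$ which satisfy \eqref{rest}.
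\end{proof}

For the asymptotic data we need solutions without mirror symmetry. We keep $E$ bounded, let $\tilde E$ be large, and look for a change of sign of $m-\tilde m$.

\begin{lemma}\label{l_sign}
Fix $P_1\in(1,13)$ with $8P_1^4(P_1-1)\le1$. There exists $\Gamma_0$ such that every relaxed solution with $P\le13$ and $\tilde E\ge\Gamma_0$ satisfies
\begin{itemize}
\item[(i)] $p(0)/\lambda<\tilde p(0)/\tilde\lambda$;
\item[(ii)] $m>\tilde m$ if $P=P_1$;
\item[(iii)] $m<\tilde m$ if $P=13$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a sequence of relaxed solutions with $P\le13$ and $\tilde E\to\infty$. It is enough to prove each statement for the tail of some subsequence. By \eqref{Eb}, $\tilde P\to\infty$. By \eqref{mb}, $m$ is bounded away from $0$. So
\begin{equation}\label{teps}
\tilde\eps\le\frac1{\max\{m,\tilde m\}\,S}
\end{equation}
is bounded, and we may assume $1+\tilde\eps\to k$. Then Lemma~\ref{l_high} applies to the mirror images. Lemma~\ref{l_id}(i) gives $\tilde p(0)\to\infty$ and $\tilde S\to\infty$, and \eqref{epsb} gives $\eps\to0$.

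(i) By Lemma~\ref{l_id}(iii), $p(0)/\lambda\le65$. Since $\limsup\tilde\lambda\le k$, we have $\tilde p(0)/\tilde\lambda\to\infty$.

(ii) If $P=P_1$, then $m\ge1$ by \eqref{mb}, and $k\le3/2$ by \eqref{teps}. Hence $\limsup4\tilde m\le3/2$, while $4m\ge4$.

(iii) Let $P=13$. For large indices $90\le S\le\tilde S$, so $4m<0.995$ by Lemma~\ref{l_dip}. On the other hand,
\[
\liminf4\tilde m\ge\frac{2k}{1+k^2}\ge\frac1k .
\]
Thus \eqref{teps} implies $k-1\le4k/90$, so $k<1.05$. Therefore $\liminf4\tilde m\ge2k/(1+k^2)>0.998$.
\end{proof}

\begin{theorem}\label{t3}
Let $\kappa_a=\kappa_b=\kappa$. There is an absolute constant $v_0<1$ such that for all $v\in(v_0,1)$ and all $a_-,b_-\in\R$ at least three solutions of \eqref{ea}--\eqref{times} satisfy \eqref{asym}. For one of them $a+b$ is constant, and for two of them it is not.
\end{theorem}

\begin{proof}
Let $P_1$ and $\Gamma_0$ be as in Lemma~\ref{l_sign}, and put $E_1:=P_1$ and $E_2:=8\cdot13^5$. Let $v$ be so close to $1$ that $\Gamma:=\sqrt{(1+v)/(1-v)}$ exceeds both $\Gamma_0$ and $E_2$.

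(i) \emph{Three solutions with the same incoming velocities.} Apply Lemma~\ref{l_cont} with $\varphi(E):=\Gamma^2/E$. On the resulting family $\tilde E>\Gamma_0$, and by \eqref{Eb} the function $P$ takes the values $P_1$ and $13$. By Lemmas~\ref{l_sign} and \ref{l_ivt}, some member has $P<13$ and $m=\tilde m$. It is a solution of \eqref{ea}--\eqref{times}. Since $\lambda=2mf(0)$ and $\tilde\lambda=2\tilde mg(0)$, Lemma~\ref{l_sign}(i) says that
\[
N:=\frac{f'(0)}{f(0)^2}-\frac{g'(0)}{g(0)^2}<0 .
\]
The sign of $N$ and the invariance under the point reflection are preserved by dilations and boosts. We dilate the solution so that its coupling constant is $\kappa$, and apply the boost with factor $\Gamma/E$. This replaces both $E$ and $\tilde E$ by $\Gamma$. The result is a solution $X_-$ with $N<0$, $\dot a(-\infty)=-v$ and $\dot b(-\infty)=v$.

Its mirror image $X_+$ has the same incoming velocities and $N>0$. Lemma~\ref{l_cont} also provides a symmetric relaxed solution with $E=\Gamma$. After a dilation it is a solution $X_0$ with the same incoming velocities, $a+b=0$ and $N=0$.

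(ii) \emph{No two of them are translates of each other.} Each of the three solutions is invariant under the point reflection in the origin. A solution has at most one center of point symmetry. Indeed, two centers would give a nontrivial translation preserving the graph of $a$, whereas $\dot a$ is strictly increasing. So a translation carrying one of the three solutions to another fixes the origin and is the identity. This is impossible, since the values of $N$ differ. In particular $a+b$ is not constant for $X_\pm$, because otherwise $X_+$ would be a translate of $X_-$.

(iii) \emph{The asymptotes.} Consider one of the three solutions as $t\to-\infty$. Since $a-b\sim2v|t|$, the accelerations are $O(t^{-2})$. Hence $\dot a=-v+O(1/|t|)$ and $a=-vt+O(\log|t|)$, and similarly for $b$. Then \eqref{times} gives
\[
t^\pm=\frac{1\mp v}{1\pm v}\,t+O(\log|t|),
\]
and \eqref{ea} gives $\ddot a=\sigma t^{-2}+O(|t|^{-3}\log|t|)$. The same expansion holds for $-\ddot b$. Integrating twice, we obtain \eqref{asym} with some constants $a_-$ and $b_-$. The translation by $(t_0,x_0)$ adds $x_0+vt_0$ and $x_0-vt_0$ to these constants, so they can be given any prescribed values. By (ii), the three translated solutions are different.
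\end{proof}

\begin{remark}
Motions on a line are also solutions of the Wheeler--Feynman equations in three space dimensions. So Theorems~\ref{t2} and \ref{t3} show that neither kind of data determines the motion of two charges there.
\end{remark}

Some questions are not decided by our method. Theorem~\ref{t1} excludes only motions on the line, and it says nothing about non-collinear solutions with collinear data. Theorems~\ref{t2} and \ref{t3} use the point reflection and are therefore restricted to equal masses. Finally, we have shown that the infimum of the distances $d$ with $n(d)\ge1$ is positive and smaller than $0.995\kappa$, but we have not confirmed the value of about $0.91\kappa$ suggested by \cite{AB}.

\end{document}
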